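\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NS}{\mathcal{S}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{exam}[defn]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The basis of compact toric models, fibre by fibre]{The cohomology basis
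of compact models of toric arrangements, fibre by fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gaiffi, Papini and Siconolfi on monomial
bases for the integer cohomology of projective wonderful models of toric
arrangements. Each fibre of the map from the model to the toric variety is a
product of wonderful models of projective spaces of smaller dimension, so the
theorem follows by induction from a Leray--Hirsch argument. No presentation of
the cohomology ring and no sequence of blowups is needed. We then apply the same
argument to building sets that are not well-connected.
\end{abstract}

\maketitle

\section{Introduction}
Fix a complex torus $T$ of dimension $n$, with character lattice $X^*(T)$.

\begin{defn}
Given a direct summand $\Gamma$ of $X^*(T)$ and a homomorphism
$\phi\colon\Gamma\to\CC^*$, the equations $\chi(t)=\phi(\chi)$, for
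$\chi\in\Gamma$, define a subvariety $\kk(\Gamma,\phi)\subseteq T$, called a
\emph{layer}. A finite family $\arr$ of layers is a \emph{toric arrangement}.
\end{defn}

De~Concini and Gaiffi~\cite{DG1} compactify the complement of $\arr$ by a smooth
projective variety $Y$, which depends on a toric variety $X_\Delta\supseteq T$
and on a building set $\GG$ of subvarieties of $X_\Delta$. It comes with a map
$\pi\colon Y\to X_\Delta$ and with a boundary divisor for each element of $\GG$.
For well-connected $\GG$, Gaiffi, Papini and Siconolfi~\cite[Theorem~4.7]{GPS}
proved that $H^*(Y,\ZZ)$ has a basis of products $b\,m_f$. Here $m_f$ is an
\emph{admissible} monomial in the boundary divisors, and $b$ runs over lifts of
a basis of the cohomology of a subvariety $X_f\subseteq X_\Delta$.

In this paper we prove their theorem by looking at the fibres of $\pi$. By a
form of the Leray--Hirsch theorem, it is enough to show that the $m_f$ with
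$x\in X_f$ restrict to a basis of $H^*(\pi^{-1}(x),\ZZ)$, for every point $x$.
The fibre is a product of wonderful models of projective spaces of dimension
less than $n$, and for those the required statement is the theorem itself. The
inequalities that define admissibility come from the fact that
$1,h,\dots,h^{d-1}$ is a basis of $H^*(\PP^{d-1},\ZZ)$.

Generation and independence are obtained together. Besides the existence of the
model, the argument uses only textbook topology, namely proper base change and
the K\"unneth formula. In particular it does not assume the basis theorem for
subspace arrangements, which it proves along the way.

\subsection{Some history of the monomial bases}
Wonderful models of subspace arrangements are due to De~Concini and
Procesi~\cite{DP}, who also presented their cohomology rings. Admissible
monomials were introduced in that setting by Yuzvinsky~\cite{Yu} and
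Gaiffi~\cite{Ga}. Feichtner and Yuzvinsky~\cite{FY} obtained them from a
Gr\"obner basis. For matroids with the maximal building set, Larson~\cite{La}
gave an elementary proof of an equivalent basis theorem by a straightening law.

Li~\cite{Li1} extended the construction to arrangements of subvarieties. For
simple arrangements he decomposed the Chow groups and the motive of the
model~\cite[Theorems~3.1 and~3.2]{Li2}, by following the intersections of the
transforms through the successive blowups. The shape of the decomposition in our
Theorem~\ref{thm:main} is due to him.

In the toric case, the proof in~\cite{GPS} starts from the presentation of the
cohomology ring in~\cite{DG2}. It shows that the $b\,m_f$ generate by a
rewriting procedure. It then counts them by induction on the number of blowups,
comparing admissible functions with those of a building set induced on the last
centre. Giordani, Pagaria and Siconolfi~\cite{GiPS} removed the
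well-connectedness hypothesis, using blowups of posets and Gr\"obner bases over
rings. Recently Gallardo, Gonz\'alez-Anaya and Gonz\'alez~\cite{GGG} presented
the Chow rings of Li's models under a surjectivity hypothesis, again by
induction on the size of the building set.

The ingredients of our proof have known sources. The description of a linear
model as a line bundle over a projective one is in~\cite[Section~4]{DP}. The
idea of testing the inequalities on all of $\GG$, in place of nestedness, is
suggested by the initial ideal of~\cite{FY}. Splitting a direct image by a check
on stalks is a standard way to treat a projective bundle or a single blowup (see
for instance~\cite{LR}), and direct images from wonderful varieties are studied,
with rational coefficients, in~\cite{BHMPW}. What we have not found in the
literature is the induction through the fibres, which handles all the blowups at
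once.

\subsection{Structure of this paper}
Section~\ref{sec:models} recalls the models and describes the fibres of $\pi$.
Section~\ref{sec:LH} contains the Leray--Hirsch lemma. In Section~\ref{sec:main}
we state and prove the main theorem, and in Section~\ref{sec:general} we drop
the well-connectedness hypothesis.

\section{Brief description of the models and of their fibres}\label{sec:models}
Varieties are complex, and cohomology is taken in the classical topology with
integer coefficients. Since the induction passes through projective spaces, we
work in an arbitrary smooth connected variety $X$.

Let $\GG$ be a finite set of smooth connected closed subvarieties of $X$,
non-empty and different from $X$. For $\HH\subseteq\GG$ we write $\cap\HH$ for
the intersection of its elements, with $\cap\emptyset=X$. We put
$\GG_x=\{G\in\GG\mid x\in G\}$.

We always assume that $\GG$ is \emph{locally linear}: around each $x\in X$ there
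are holomorphic coordinates, centred at $x$, in which all the elements of
$\GG_x$ are linear subspaces. This is clear for linear subspaces of a projective
space, and Lemma~\ref{lem:toric} checks it in the toric case.

A \emph{stratum} is a connected component of $\cap\HH$ for some
$\HH\neq\emptyset$. Its \emph{factors} are the minimal elements of $\GG$ among
those containing it. By local linearity the strata are smooth and meet cleanly,
and inclusions between strata through $x$ can be read on their tangent spaces at
$x$. We denote by $N^*_xL$ the conormal space of $L$ at $x$.

\begin{defn}\label{def:building}
\leavevmode
\begin{enumerate}
\item $\GG$ is a \emph{building set} if the factors $F_1,\dots,F_r$ of every
stratum $L$ are transversal along $L$, that is,
\begin{equation}\label{eq:factors}
N^*_xL=N^*_xF_1\oplus\dots\oplus N^*_xF_r\qquad\text{for all }x\in L.
\end{equation}
\item A building set is \emph{well-connected} if the components of every
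disconnected intersection $\cap\HH$ belong to $\GG$.
\item A subset $\NS$ of a building set is \emph{nested} if there is a point
$y\in\cap\NS$ such that every antichain $\HH\subseteq\NS$ with $|\HH|\geq2$ is
the set of factors of the component of $\cap\HH$ through $y$.
\end{enumerate}
\end{defn}

Note that an element $G\in\GG$ containing $L$ contains \emph{exactly one} factor
of $L$, because $N^*_xG\neq0$ and the sum in~\eqref{eq:factors} is direct.

\begin{rmk}
In~\cite[Section~2]{GPS} building and nested sets are defined by imposing these
conditions in the charts of an open cover, on each of which the strata are
closed under non-empty intersections. The two formulations agree. Restriction to
a chart does not alter the inclusions among the strata that meet it, so those
conditions imply ours. For the converse, take as charts the sets obtained by
removing from $X$ the strata that miss a given point.
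\end{rmk}

From now on $\GG$ is a building set. For $G\in\GG\cup\{X\}$, let $G^\circ$ be
the complement in $G$ of the elements of $\GG$ strictly contained in $G$. The
\emph{wonderful model} $Y=Y(X,\GG)$ is the closure of $X^\circ$ in
$X\times\prod_{G\in\GG}\Bl_GX$. The projection $\pi\colon Y\to X$ is proper.

\begin{thm}[{\cite[Theorem~1.2]{Li1}, see also \cite{DG1}}]
The variety $Y$ is smooth, and $Y\setminus X^\circ$ is a union of irreducible
divisors $D_G$, one for each $G\in\GG$, with $\pi(D_G)=G$.
\end{thm}

Let $T_G\in H^2(Y)$ be the class of $D_G$. The set $\pi^{-1}(G)$ is the preimage
of a divisor of $\Bl_GX$. It therefore has pure codimension one, and so it is
the union of the $D_H$ with $H\subseteq G$. It follows that
\begin{equation}\label{eq:DG}
D_G=\overline{\pi^{-1}(G^\circ)}.
\end{equation}

Now fix $x\in X$, and let $F_1,\dots,F_r$ be the minimal elements of $\GG_x$.
They are the factors of the smallest stratum through $x$ (or $r=0$, if
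$x\in X^\circ$), so every $G\in\GG_x$ contains exactly one of them. Let $V$ be
the tangent space of $X$ at $x$, and use the same letter for a stratum through
$x$ and for its tangent space in $V$. Writing $\PP$ for the space of lines, we
put
\[
P_i=\PP(V/F_i),\qquad
\GG_i=\{\bar G=\PP(G/F_i)\mid G\in\GG,\ G\supsetneq F_i\}.
\]

\begin{prop}\label{prop:fibre}
Each $\GG_i$ is a well-connected building set in $P_i$, and
\[
\pi^{-1}(x)\simeq Y_1\times\dots\times Y_r,\qquad\text{where }Y_i=Y(P_i,\GG_i).
\]
On this fibre $T_{F_i}$ restricts to $-h_i$, where $h_i$ is the pullback of the
hyperplane class of $P_i$. For $G\supsetneq F_i$, the class $T_G$ restricts to
the pullback of $T_{\bar G}\in H^2(Y_i)$.
\end{prop}

\begin{proof}
The strata of $\GG_i$ are the spaces $\PP(L/F_i)$, for the strata
$L\supsetneq F_i$ of $\GG$. The factors of $\PP(L/F_i)$ are the $\bar G$ with
$G$ a factor of $L$, so they are transversal. Intersections of projective
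subspaces are connected, and the first claim follows.

Blowups, closures and formula~\eqref{eq:DG} are local on $X$ in the classical
topology. We may thus assume that $X=V$, $x=0$, and $\GG=\GG_x$ consists of
linear subspaces. By transversality we can write
$V=V_0\times V_1\times\dots\times V_r$ with $F_i=\{v_i=0\}$, so that $V_i=V/F_i$
for $i\geq 1$.

Recall that $\Bl_GV$ is the closure of the graph of
$V\setminus G\to\PP(V/G)$. Hence $Y$ is the closure of the graph of
$V^\circ\to\prod_G\PP(V/G)$. In the same way $Y_i$ is the closure of $P_i^\circ$
in $\prod_{G\supseteq F_i}\PP(V/G)$, where the factor $G=F_i$ is $P_i$ itself.
Let $E_i\subseteq V_i\times Y_i$ be the pullback to $Y_i$ of the tautological
line bundle of $P_i$. Then $V_0\times E_1\times\dots\times E_r$ is an
irreducible closed subvariety of $V\times\prod_G\PP(V/G)$, and its part over
$V^\circ$ is the above graph. Therefore
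\[
Y=V_0\times E_1\times\dots\times E_r,
\]
and $\pi^{-1}(0)$ is the product of the zero sections.

By~\eqref{eq:DG}, $D_{F_i}$ is the pullback of the zero section of $E_i$, whose
normal bundle $E_i$ has first Chern class $-h_i$. If $G\supsetneq F_i$, then
$G^\circ$ is defined by the conditions $v_i\neq0$ and $[v_i]\in\bar G^\circ$.
So, by~\eqref{eq:DG} again, $D_G$ is the pullback of $D_{\bar G}$ under the
projection $Y\to Y_i$.
\end{proof}

We turn to a toric arrangement $\arr$. A smooth projective toric variety
$X_\Delta$ is \emph{good} for $\arr$ if, for every component $\kk(\Gamma,\phi)$
of an intersection of layers of $\arr$, the lattice $\Gamma$ has an \emph{equal
sign} basis. This means that on each cone of the fan $\Delta$, each element of
the basis is either $\geq0$ or $\leq0$. The closures in $X_\Delta$ of these
components, other than $T$, form an arrangement of subvarieties $\Lambda$. The
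models of~\cite{DG1} are the varieties $Y(X_\Delta,\GG)$, where
$\GG\subseteq\Lambda$ is a building set whose set of strata is $\Lambda$.

\begin{lemma}\label{lem:toric}
If $X_\Delta$ is good for $\arr$, then $\Lambda$ is locally linear, and hence so
is any of its subsets.
\end{lemma}

\begin{proof}
Let $x$ lie in the orbit of a cone $C$. The affine chart of $C$ is
$\CC^k\times(\CC^*)^{n-k}$, with coordinates $z_1,\dots,z_n$ that are characters
of $T$, and $z_1(x)=\dots=z_k(x)=0$. Suppose that $x$ lies in
$\overline{\kk(\Gamma,\phi)}\in\Lambda$, and let $\chi$ belong to an equal sign
basis of $\Gamma$. Up to inversion, $\chi=z_1^{c_1}\cdots z_n^{c_n}$ with
$c_1,\dots,c_k\geq0$. This function is regular on the chart and equals
$\phi(\chi)\neq0$ on the layer, hence also at $x$. Thus $c_1=\dots=c_k=0$.

So the equations of the layer involve only $z_{k+1},\dots,z_n$, and they also
define its closure in the chart. Near $x$ they are linear in the coordinates
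$z_1,\dots,z_k$ and $\log(z_j/z_j(x))$ for $j>k$.
\end{proof}

\begin{exam}\label{ex:running}
We borrow the running example of~\cite{GPS}. Consider in $(\CC^*)^3$ the
surfaces $t_1t_3^2=1$, $t_3=t_1t_2$ and $t_1t_2^2=1$. The first and the third
meet in two curves, and each curve contains two of the four points common to all
three surfaces. Let $\GG$ consist of the closures of the three surfaces, the
closures $L,L'$ of the two curves, and the four points. At one of these points
we have $r=1$ and $P_1=\PP^2$, and $\GG_1$ consists of three lines and a point.
The fibre is a plane blown up at one point.
\end{exam}

\section{A Leray--Hirsch lemma}\label{sec:LH}
Let $\pi\colon Y\to X$ be any proper morphism of varieties, and let
$K=R\pi_*\ZZ_Y$, an object of the derived category of sheaves of abelian groups
on $X$. For $A\subseteq X$ open or closed, $\ZZ_A$ is the constant sheaf on $A$
extended by zero. We recall two standard facts (see~\cite[Chapter~II]{KS}
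or~\cite[Chapters~II and~III]{Iv}).
\begin{itemize}
\item For $U\subseteq X$ open, $\Hom(\ZZ_U,K[m])=H^m(\pi^{-1}(U))$, compatibly
with restrictions. Composing $b\in H^l(X)=\Hom(\ZZ_X,\ZZ_X[l])$ with a class
$u\in H^*(Y)$ of even degree gives the cup product $\pi^*(b)\,u$.
\item (Proper base change.) For $x\in X$, restriction to the fibre identifies
the cohomology of the stalk $K_x$ with $H^*(\pi^{-1}(x))$.
\end{itemize}
We abbreviate $\pi^*(b)\,u$ to $b\,u$.

\begin{lemma}\label{lem:LH}
Let $Z_1,\dots,Z_N$ be closed subvarieties of $X$, not necessarily distinct, and
let $u_k\in H^{2e_k}(Y)$ for $k=1,\dots,N$. Assume that
\begin{enumerate}
\item each $u_k$ restricts to zero on $\pi^{-1}(X\setminus Z_k)$;
\item for every $x\in X$, the $u_k$ with $x\in Z_k$ restrict to a $\ZZ$-basis of
$H^*(\pi^{-1}(x))$.
\end{enumerate}
Then there is a graded isomorphism $\bigoplus_kH^{*-2e_k}(Z_k)\to H^*(Y)$ which,
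on the $k$-th summand, sends $b|_{Z_k}$ to $b\,u_k$ for every $b\in H^*(X)$.
\end{lemma}

\begin{proof}
View $u_k$ as a morphism $\ZZ_X\to K[2e_k]$. By~(1) it vanishes on the first
term of the exact sequence
$0\to\ZZ_{X\setminus Z_k}\to\ZZ_X\to\ZZ_{Z_k}\to0$, so it factors through
$\ZZ_{Z_k}$. Choose such factorizations and add them to get a morphism
\[
\bigoplus_k\ZZ_{Z_k}[-2e_k]\longrightarrow K.
\]
The stalk at $x$ of the left side is free, with one generator for each $k$ such
that $x\in Z_k$. This generator is sent to the restriction of $u_k$ to
$\pi^{-1}(x)$. By~(2) the morphism is a quasi-isomorphism, and we apply
$\Hom(\ZZ_X,-[*])$ to it. The class $b|_{Z_k}$ is the composite of $b$ with
$\ZZ_X\to\ZZ_{Z_k}$, so its image is the composite of $b$ with $u_k$, which is
$b\,u_k$.
\end{proof}

\section{Main theorem}\label{sec:main}
We first express nestedness by inequalities. For $\NS\subseteq\GG$ and for any
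$G\in\GG$, whether or not it lies in $\NS$, let $M_\NS(G)$ be the component
containing $G$ of $\cap\{H\in\NS\mid H\supsetneq G\}$. Put
\[
d_\NS(G)=\dim M_\NS(G)-\dim G.
\]

\begin{prop}\label{prop:nested}
Let $\GG$ be well-connected, let $\NS\subseteq\GG$ and let $x\in\cap\NS$. The
following are equivalent:
\begin{enumerate}
\item[(a)] $\NS$ is nested;
\item[(b)] $d_\NS(G)>0$ for all $G\in\GG$;
\item[(c)] $d_\NS(G)>0$ for all $G\in\GG_x$.
\end{enumerate}
When they hold, every intersection of elements of $\NS$ is connected.
\end{prop}

\begin{proof}
Assume (a). The intersection of a subset of $\NS$ is either $X$, or an element
of that subset, or the intersection of an antichain with at least two elements.
In the last case one of its components has at least two factors, so that
component is not in $\GG$, and by well-connectedness it is the whole
intersection. This proves the final claim. It also shows that $M_\NS(G)\neq G$
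in all three cases, which is (b). Clearly (b) implies (c).

Assume (c). Let $\HH\subseteq\NS$ be a non-empty antichain, let $L$ be the
component of $\cap\HH$ through $x$, and let $F_1,\dots,F_r$ be its factors. The
sets $\HH_i=\{A\in\HH\mid A\supseteq F_i\}$ partition $\HH$. Comparing
$N^*_xL=\sum_{A\in\HH}N^*_xA$ with~\eqref{eq:factors}, we get
$N^*_xF_i=\sum_{A\in\HH_i}N^*_xA$. So $F_i$ is a component of $\cap\HH_i$. Since
$d_\NS(F_i)>0$, this forces $F_i\in\HH_i$, and then $\HH_i=\{F_i\}$ because
$\HH$ is an antichain. Thus $\HH=\{F_1,\dots,F_r\}$, and (a) holds with $y=x$.
\end{proof}

For a function $f\colon\GG\to\NN$ we write
\[
d_f=d_{\supp f},\qquad X_f=\cap\supp f,\qquad |f|=\sum_Gf(G),\qquad
m_f=\prod_GT_G^{f(G)}.
\]

\begin{defn}[{\cite[Definition~4.4]{GPS}}]
Let $\GG$ be well-connected. A function $f\colon\GG\to\NN$ is \emph{admissible}
if $\supp f$ is nested and $f(G)<d_f(G)$ for every $G\in\supp f$.
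\end{defn}

For $G\notin\supp f$ the inequality $f(G)<d_f(G)$ just says that $d_f(G)>0$.
Proposition~\ref{prop:nested} therefore gives the following two criteria.
\begin{enumerate}
\item[(A)] $f$ is admissible if and only if $X_f\neq\emptyset$ and $f(G)<d_f(G)$
for all $G\in\GG$.
\item[(B)] $f$ is admissible and $x\in X_f$ if and only if
\begin{equation}\label{eq:local}
\supp f\subseteq\GG_x\quad\text{and}\quad f(G)<d_f(G)\ \text{ for all }G\in\GG_x.
\end{equation}
\end{enumerate}

In the toric case, let $\NS$ be nested. Being connected, $\cap\NS$ is the
closure of a layer $\kk(\Gamma,\phi)$. It is the smooth projective toric variety
whose fan consists of the cones of $\Delta$ on which $\Gamma$ vanishes, and the
restriction $H^*(X_\Delta)\to H^*(\cap\NS)$ is
surjective~\cite[Theorem~5.1 and Proposition~5.4]{DG2}. These facts serve only
to guarantee that there is a set $\Theta(\NS)\subseteq H^*(X_\Delta)$ restricting
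bijectively to a $\ZZ$-basis of $H^*(\cap\NS)$. Choose any such sets, and put
\[
\bb_\GG=\{b\,m_f\mid f\text{ admissible},\ b\in\Theta(\supp f)\}.
\]
The last sentence of the next statement is \cite[Theorem~4.7]{GPS}.

\begin{thm}\label{thm:main}
Let $\GG$ be a locally linear, well-connected building set in a smooth connected
variety $X$. There is a graded isomorphism
\[
\bigoplus_{f\text{ admissible}}H^{*-2|f|}(X_f)\longrightarrow H^*(Y(X,\GG))
\]
which, on the summand of $f$, sends $b|_{X_f}$ to $b\,m_f$ for every
$b\in H^*(X)$. In particular, if $X_\Delta$ is good for a toric arrangement and
$\GG$ is a well-connected building set for $\Lambda$, then $\bb_\GG$ is a
$\ZZ$-basis of $H^*(Y(X_\Delta,\GG),\ZZ)$.
\end{thm}

\begin{proof}
The second claim follows from the first and Lemma~\ref{lem:toric}, since
$\bb_\GG$ is the image of a basis of the direct sum. We prove the first by
induction on $\dim X$, the case of a point being trivial. It is enough to check
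the two hypotheses of Lemma~\ref{lem:LH} for the subvarieties $X_f$ and the
classes $m_f$, with $f$ admissible.

\smallskip
\noindent\textbf{$m_f$ vanishes outside $\pi^{-1}(X_f)$.}
The class $T_G$ comes from $H^2(Y,Y\setminus D_G)$, and
$D_G\subseteq\pi^{-1}(G)$. Taking relative cup products, we see that $m_f$ comes
from $H^{2|f|}(Y,Y\setminus\pi^{-1}(X_f))$.

\smallskip
\noindent\textbf{The $m_f$ with $x\in X_f$ give a basis on the fibre.}
We use the notation of Proposition~\ref{prop:fibre}. For $g\colon\GG_i\to\NN$,
the intersection $\cap\supp g\subseteq P_i$ is the projectivization of a vector
space, of dimension $n_g\geq0$ say. The powers of the hyperplane class with
exponent less than $n_g$ form a basis of its cohomology. As $\dim P_i<\dim X$,
the theorem holds for $(P_i,\GG_i)$. Together with (A), it says that $H^*(Y_i)$
has the basis
\begin{equation}\label{eq:Yi}
(-h_i)^a\,m_g,\qquad\text{where }0\leq a<n_g\text{ and }
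g(\bar G)<d_g(\bar G)\text{ for all }\bar G\in\GG_i.
\end{equation}
By the K\"unneth formula, the products $\prod_i(-h_i)^{a_i}m_{g_i}$ of such
elements form a basis of $H^*(\pi^{-1}(x))$.

Every element of $\GG_x$ contains exactly one $F_i$. Hence a choice of
$a_i\in\NN$ and $g_i\colon\GG_i\to\NN$ for all $i$ is the same thing as a
function $f$ supported in $\GG_x$, through the rule
\[
f(F_i)=a_i,\qquad f(G)=g_i(\bar G)\quad\text{for }G\supsetneq F_i.
\]
By Proposition~\ref{prop:fibre}, $m_f$ restricts to
$\prod_i(-h_i)^{a_i}m_{g_i}$. Computing dimensions in the tangent space at $x$,
we find
\[
d_f(F_i)=n_{g_i},\qquad d_f(G)=d_{g_i}(\bar G)\quad\text{for }G\supsetneq F_i.
\]
So the inequalities in~\eqref{eq:Yi}, taken for all $i$, are exactly those
in~\eqref{eq:local}. Thus the $m_f$ with $f$ satisfying~\eqref{eq:local}
restrict to a basis of $H^*(\pi^{-1}(x))$. By (B), these $f$ are the admissible
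functions with $x\in X_f$.
\end{proof}

\begin{exam}[Example~\ref{ex:running}, continued]
The admissible monomials are $1$, $T_L$, $T_{L'}$, and $T_p$, $T_p^2$ for each
of the four points $p$. For $p\in L$, those with $p\in X_f$ are
$1,T_L,T_p,T_p^2$, and they restrict to a basis of the cohomology of the blown
up plane. Since $L\simeq L'\simeq\PP^1$, the ranks of $H^2(Y)$ and $H^4(Y)$
exceed those for $X_\Delta$ by $2+4=6$. This agrees with the values $69$ and
$75$ computed in~\cite[Section~3]{GPS}.
\end{exam}

\section{The case of arbitrary building sets}\label{sec:general}
This section is not needed for Theorem~\ref{thm:main}. Let $\GG$ be a locally
linear building set, not necessarily well-connected. For toric arrangements, a
basis in this generality was first found in~\cite{GiPS}. Our argument also gives
one, once each monomial is split along the components $Z$ of $X_f$.

By excision, $H^*(Y,Y\setminus\pi^{-1}(X_f))$ is the direct sum of the groups
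$H^*(Y,Y\setminus\pi^{-1}(Z))$. The relative cup product used above thus gives a
decomposition $m_f=\sum_Zm_{f,Z}$, in which $m_{f,Z}$ vanishes outside
$\pi^{-1}(Z)$. Call the pair $(f,Z)$ \emph{admissible} if $f(G)<d_f(G)$ for all
$G\in\GG$ containing $Z$.

\begin{thm}
There is a graded isomorphism
\[
\bigoplus_{(f,Z)\text{ admissible}}H^{*-2|f|}(Z)\longrightarrow H^*(Y(X,\GG))
\]
which, on the summand of $(f,Z)$, sends $b|_Z$ to $b\,m_{f,Z}$ for every
$b\in H^*(X)$.
\end{thm}

\begin{proof}
The building sets $\GG_i$ are always well-connected. So the computation in the
proof of Theorem~\ref{thm:main} still shows that the $m_f$ with $f$
satisfying~\eqref{eq:local} restrict to a basis of $H^*(\pi^{-1}(x))$.

Let $x\in Z$, where $Z$ is a component of $X_f$. Then $m_{f,Z}$ and $m_f$ have
the same restriction to $\pi^{-1}(x)$. If $G\in\GG_x$ and $f(G)\geq d_f(G)$,
then either $G\in\supp f$, or $d_f(G)=0$ and $G$ is a component of an
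intersection of elements of $\supp f$. In both cases $G\supseteq Z$. Hence
\eqref{eq:local} holds if and only if $(f,Z)$ is admissible, and
Lemma~\ref{lem:LH} applies.
\end{proof}

\end{document}
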